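\documentclass[reqno, a4paper, 10pt, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\di}{\mathrm{d}}
\DeclareMathOperator{\cl}{cl}

\title[ ]{A Short Proof of the Delayed Switching Identities for Root and Rost Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cox and Grass showed that the potentials of a Brownian motion stopped at a Root or Rost barrier after a random delay solve time-reversed optimal stopping problems. From this they obtained representations of the Root and Rost solutions to the multi-marginal Skorokhod embedding problem. Their proof passes through random walks and a Donsker-type limit.

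We give a short proof in continuous time. By optional stopping, two independent stopped Brownian motions which share a fixed amount of time may be run in either order. Together with Tanaka's formula, this writes the shortfall of an arbitrary stopping rule as a sum of two expected local times. Both vanish when the two motions are stopped at the same barrier. The same local times identify the barrier, suitably normalised, as a contact set.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $X$ be a Brownian motion whose initial law $\lambda$ has a finite first moment. Given laws $\mu_1, \dots, \mu_n$ on $\R$, the \emph{multi-marginal Skorokhod embedding problem} asks for stopping times $\rho_1 \leq \dots \leq \rho_n$ with
\begin{equation} \label{MMSEP} \tag{{\sf MMSEP}}
  X_{\rho_k} \sim \mu_k \text{ for every } k, \qquad (X_{\rho_n \wedge t})_{t \geq 0} \text{ uniformly integrable.}
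\end{equation}
The case $n=1$ is Skorokhod's classical problem. Its many solutions, and their use in robust finance, are surveyed in \cite{Ob04, Ho11}.

We are concerned with the solutions named after Root \cite{Ro69} and Rost \cite{Ro71}, which stop when $(t,X_t)$ enters a barrier. A Borel set $R \subseteq [0,\infty) \times \R$, not necessarily closed, is called
\begin{itemize}
\item a \emph{Root barrier} if with each point $(t,x)$ it contains the ray $(t,\infty) \times \{x\}$,
\item a \emph{Rost barrier} if with each point $(t,x)$ it contains the ray $[0,t) \times \{x\}$.
\end{itemize}
Solutions of both kinds exist for any number of marginals in convex order, with some randomisation in the Rost case \cite{BeCoHu20}. To compute the barriers, one relates them to optimal stopping problems for a second Brownian motion which runs backwards in time.

For one marginal this relation was found by PDE methods \cite{Mc91, CoWa13a, CoWa13b, GaObRe15}. De Angelis \cite{De18} treated the Rost case by stochastic calculus, through the regularity of the value function. Gassiat, Oberhauser and Zou \cite{GaObZo21} treated the Root case for Markov processes in duality by potential theory. Backhoff-Veraguas, Cox, Grass and Huesmann \cite{BaCoGrHu} gave an elementary argument for random walks and then passed to the limit. For several marginals, the Root case is due to Cox, Ob{\l}\'oj and Touzi \cite{CoObTo19}, who approximate by atomic measures; see \cite{DeHu26} for a recent adaptation of their scheme to constraints on the law of the stopping time. Several of these papers also construct the embedding, which is not our subject here.

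Cox and Grass \cite{CoGr23} obtained the multi-marginal representation for both types of barrier. They construct discrete Root and Rost embeddings with a delay and prove the representation for these. They then show that the barriers, the hitting times and the optimal stopping problems all converge. The purpose of this article is to prove their representation directly, with no approximation and with one computation for both cases.

\subsubsection*{The Multi-Marginal Representation}
Let $R_1, \dots, R_n$ be barriers of the same type, and put
\[
  \rho_0 := 0, \qquad \rho_k := \inf\{t \geq \rho_{k-1} : (t,X_t) \in R_k\}.
\]
As in \eqref{MMSEP}, we assume that $(X_{\rho_n \wedge t})_{t \geq 0}$ is uniformly integrable. For $0 \leq k \leq n$ let $\mu_k := \Law(X_{\rho_k})$ and $\mu_{k,T} := \Law(X_{\rho_k \wedge T})$. The potential of a measure $m$ is $U_m(x) := -\int |x-z| \, m(\di z)$. Under $\E_y$ the process $Y$ is a Brownian motion started in $y$, and suprema are taken over its stopping times. Given a horizon $T$, let
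\[
  \tau^*_k := \inf\{t \geq 0 : (T-t,Y_t) \in R_k\} \wedge T .
\]
The following are Theorems 1.1 and 1.2 of \cite{CoGr23}, with the recovery of the barriers stated in the form explained in Remark \ref{rem:normalisation}.

\begin{theorem} \label{thm:MM-Root}
Suppose that $R_1, \dots, R_n$ are Root barriers, and let $1 \leq k \leq n$.
\begin{enumerate}[(i)]
\item For all $T \geq 0$ and $y \in \R$,
\[
  U_{\mu_{k,T}}(y) = \sup_{\tau \leq T} \E_y\left[ U_{\mu_{k-1,T-\tau}}(Y_\tau) + (U_{\mu_k} - U_{\mu_{k-1}})(Y_\tau) \ind_{\tau < T} \right],
\]
and $\tau^*_k$ attains the supremum.
\item The contact set
\[
  C_k := \left\{ (t,x) : (U_{\mu_{k,t}} - U_{\mu_{k-1,t}})(x) = (U_{\mu_k} - U_{\mu_{k-1}})(x) \right\}
\]
is the largest Root barrier which $(t,X_t)$ almost surely avoids for $\rho_{k-1} < t < \rho_k$. It contains $R_k$, and $\rho_k = \inf\{t \geq \rho_{k-1} : (t,X_t) \in C_k\}$ almost surely.
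\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm:MM-Rost}
Suppose that $R_1, \dots, R_n$ are Rost barriers, and let $1 \leq k \leq n$.
\begin{enumerate}[(i)]
\item For all $T \geq 0$ and $y \in \R$,
\[
  U_{\mu_k}(y) - U_{\mu_{k,T}}(y) = \sup_{\tau \leq T} \E_y\left[ U_{\mu_k}(Y_\tau) - U_{\mu_{k-1,T-\tau}}(Y_\tau) \right],
\]
and $\tau^*_k$ attains the supremum.
\item The contact set
\[
  C_k := \left\{ (t,x) : U_{\mu_{k,t}}(x) = U_{\mu_{k-1,t}}(x) \right\}
\]
is the largest Rost barrier which $(t,X_t)$ almost surely avoids for $\rho_{k-1} < t < \rho_k$. It contains $R_k$.
\item Almost surely on $\{\rho_k > 0\}$ we have $\rho_k = \inf\{t > \rho_{k-1} : (t,X_t) \in C_k\}$. The mass stopped at time zero is $\P[\rho_k = 0, X_0 \in \cdot\,] = \lambda \wedge \mu_1 \wedge \dots \wedge \mu_k$.
\end{enumerate}
\end{theorem}

\begin{remark} \label{rem:normalisation}
In \cite{CoGr23} the recovery is written as $R_k = C_k$. This equality presupposes a normalisation. For $\lambda = \delta_0$, the sets $[0,\infty) \times \{-1,1\}$ and $[0,\infty) \times \{|x| \geq 1\}$ are barriers of both types and give the same stopping time, hence the same potentials. Part (ii) says that $R_k = C_k$ holds exactly when $R_k$ is maximal, which is the normalisation used for Root barriers in \cite{Lo70, CoObTo19}. The hitting time formulas show that passing to the maximal barrier loses nothing. In the Rost case $C_k$ always contains $\{0\} \times \R$, so time zero has to be described separately.
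\end{remark}

\subsubsection*{The Method and its Sources}
We take from \cite{CoObTo19, BaCoGrHu, CoGr23} the idea of comparing a forward path with an independent backward path, and the reduction of several marginals to one marginal with a delay. Differences of potentials are read as expected local times, as in \cite{CoObTo19}. Our starting point, Lemma \ref{lem:switch}, is an identity in law for Brownian motion. Its random walk counterpart, for expected absolute values, appears as a step in the proof of \cite[Proposition 3.13]{CoGr23}.

Two observations shorten the argument. First, this identity follows in a few lines from optional stopping, directly in continuous time. Second, it gives an exact formula for the shortfall of \emph{any} stopping rule against \emph{any} embedding (Proposition \ref{prop:gap}), and the representation can be read off from that formula. Beyond optional stopping and the strong Markov property, we use only the textbook facts on local time listed in Section \ref{sec:rays}.

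\subsubsection*{Outline of the Paper}
Section \ref{sec:delayed} states the delayed theorems and reduces the multi-marginal ones to them. The optimal stopping representations are proved in Section \ref{sec:proof}, and the statements on contact sets in Section \ref{sec:recovery}.

\section{Root and Rost Embeddings with a Delay} \label{sec:delayed}

The Brownian motions $X$ and $Y$ are defined on two filtered probability spaces satisfying the usual conditions, with expectations $\E^\lambda$ and $\E_y$. The filtrations may be larger than the natural ones, so randomised stopping times are allowed. Expectation on the product space is denoted by $\E^\lambda_y$.

Throughout, $\eta \leq \rho$ are stopping times of $X$ such that $(X_{\rho \wedge t})_{t \geq 0}$ is uniformly integrable. In particular $\rho < \infty$ almost surely. We call $\eta$ the \emph{delay}; it need not be integrable. We write
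\[
  \alpha := \Law(X_\eta), \qquad \beta := \Law(X_\rho), \qquad \beta_t := \Law(X_{\rho \wedge t}), \qquad V_t(x) := -\E^\lambda |X_{\eta \wedge t} - x| .
\]
In the notation of \cite{CoGr23} these are $\alpha_X$, $\beta^\alpha$, $\beta^\alpha_t$ and $V^\alpha_t$.

\subsection{Stopping at a Barrier}
Only two properties of a hitting time will be needed.

\begin{definition} \label{def:stops}
We say that $\rho$ \emph{stops at the barrier $R$ after $\eta$} if, almost surely,
\begin{align}
  (t,X_t) &\notin R \quad \text{for all } t \in (\eta,\rho), \label{eq:avoid} \\
  (\rho,X_\rho) &\in \cl R, \label{eq:hit}
\end{align}
where $\cl R$ is the closure of $R$. For a horizon $T$, the associated backward stopping time is
\[
  \tau^* := \inf\{t \geq 0 : (T-t,Y_t) \in R\} \wedge T .
\]
\end{definition}

The main example is $\rho = \inf\{t \geq \eta : (t,X_t) \in R\}$. The definition also permits a randomised decision at time $\eta$, provided that stopping takes place in $\cl R$. Adding $\{0\} \times \R$ to a Rost barrier affects neither \eqref{eq:avoid} nor $\tau^*$. Hence the randomisation at time zero which Rost solutions to \eqref{MMSEP} require is covered as well.

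\subsection{The Delayed Representation}
The next two results correspond to Theorems 2.7 and 2.8 of \cite{CoGr23}.

\begin{theorem} \label{thm:Root}
Suppose that $\rho$ stops at the Root barrier $R$ after $\eta$.
\begin{enumerate}[(i)]
\item For all $T \geq 0$ and $y \in \R$,
\[
  U_{\beta_T}(y) = \sup_{\tau \leq T} \E_y\left[ V_{T-\tau}(Y_\tau) + (U_\beta - U_\alpha)(Y_\tau) \ind_{\tau < T} \right],
\]
and $\tau^*$ attains the supremum.
\item The set $C := \{(t,x) : (U_{\beta_t} - V_t)(x) = (U_\beta - U_\alpha)(x)\}$ is closed, and it is the largest Root barrier satisfying \eqref{eq:avoid}. Almost surely $\rho = \inf\{t \geq \eta : (t,X_t) \in C\}$.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm:Rost}
Suppose that $\rho$ stops at the Rost barrier $R$ after $\eta$.
\begin{enumerate}[(i)]
\item For all $T \geq 0$ and $y \in \R$,
\[
  U_\beta(y) - U_{\beta_T}(y) = \sup_{\tau \leq T} \E_y\left[ U_\beta(Y_\tau) - V_{T-\tau}(Y_\tau) \right],
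\]
and $\tau^*$ attains the supremum.
\item The set $C := \{(t,x) : U_{\beta_t}(x) = V_t(x)\}$ is closed, and it is the largest Rost barrier satisfying \eqref{eq:avoid}. Almost surely on $\{\rho > \eta\}$ we have $\rho = \inf\{t > \eta : (t,X_t) \in C\}$.
\end{enumerate}
\end{theorem}

In both cases $\cl R \subseteq C$, so $\rho$ also stops at $C$ after $\eta$.

\begin{remark}
The restriction to $\{\rho > \eta\}$ in Theorem \ref{thm:Rost} cannot be removed. Take $\eta = 0$ and $\lambda = \frac12(\delta_0 + \delta_{1/2})$. The Rost barrier $[0,\infty) \times \{-1,1\}$ and its union with the point $(0,0)$ embed different laws, yet both have the contact set $\{t = 0\} \cup \{|x| \geq 1\}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:MM-Root} and of Theorem \ref{thm:MM-Rost}\,(i), (ii)]
Apply Theorems \ref{thm:Root} and \ref{thm:Rost} with $\eta = \rho_{k-1}$, $\rho = \rho_k$ and $R = R_k$. Then $\alpha = \mu_{k-1}$, $\beta = \mu_k$, $\beta_t = \mu_{k,t}$ and $V_t = U_{\mu_{k-1,t}}$.
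\end{proof}

Theorem \ref{thm:MM-Rost}\,(iii) is proved at the end of Section \ref{sec:recovery}.

\section{Proof of the Optimal Stopping Representation} \label{sec:proof}

Fix $T \geq 0$, $y \in \R$ and a stopping time $\tau \leq T$ of $Y$. No barrier is involved until Section \ref{sec:barrier}.

\subsection{The Switching Argument}
Suppose that the two motions share a total running time $T$. The following lemma says that it does not matter which of them runs first.

\begin{lemma} \label{lem:switch}
For every stopping time $\sigma \leq T$ of $X$, the random variables
\[
  D := X_{\sigma \wedge (T-\tau)} - Y_\tau \qquad \text{and} \qquad D' := X_\sigma - Y_{\tau \wedge (T-\sigma)}
\]
have the same law.
\end{lemma}

\begin{proof}
For $\theta \in \R$, the processes $M_t := e^{i\theta X_t + \theta^2 t/2}$ and $N_t := e^{-i\theta Y_t + \theta^2 t/2}$ are bounded martingales on $[0,T]$. They satisfy
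\begin{equation} \label{eq:pathwise}
  M_{\sigma \wedge (T-\tau)} N_\tau - M_\sigma N_{\tau \wedge (T-\sigma)} = e^{\theta^2 T/2} \big( e^{i\theta D} - e^{i\theta D'} \big).
\end{equation}
Indeed, if $\sigma + \tau \leq T$ both sides are zero, and otherwise the two time indices in each product add up to $T$.

In the first product, integrate over $X$ first. Then $T - \tau$ is a constant, so optional stopping for $M$, and afterwards for $N$, gives the expectation $\E^\lambda[M_0] N_0$. Integrating over $Y$ first gives the same value for the second product. By \eqref{eq:pathwise}, $D$ and $D'$ have the same characteristic function.
\end{proof}

\subsection{Local Time on Rays} \label{sec:rays}
Let $L^x_t$ and $\Lambda^x_t$ be the local times of $X$ and $Y$. We use the following standard facts \cite[Chapter VI]{ReYo99}, stated here for $X$.
\begin{enumerate}
\item[(L1)] Almost surely, $L^x_t$ is continuous in $(t,x)$ and equals $\lim_{\varepsilon \downarrow 0} \frac{1}{2\varepsilon} \int_0^t \ind_{|X_s - x| < \varepsilon} \, \di s$ for all $(t,x)$. In particular, $L^x$ is constant on every time interval on which $X \neq x$.
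\item[(L2)] For every $x$, the process $|X_t - x| - L^x_t$ is a martingale (Tanaka's formula).
\item[(L3)] If $\gamma$ is a finite stopping time, then almost surely $L^{X_\gamma}_t > L^{X_\gamma}_\gamma$ for all $t > \gamma$.
\end{enumerate}
Fact (L3) is the strong Markov property combined with the immediate growth of local time at the starting point. From (L2) we get
\begin{equation} \label{eq:Tanaka}
  \E^\lambda |X_\sigma - x| = \E^\lambda |X_0 - x| + \E^\lambda \left[ L^x_\sigma \right] \qquad \text{for all stopping times } \sigma \leq \rho .
\end{equation}
To see this, stop at $\sigma \wedge m$ and let $m \to \infty$, using uniform integrability on the left and monotone convergence on the right. The same formula holds for $Y$ at bounded stopping times.

For $(t,x) \in [0,\infty) \times \R$ define
\begin{align*}
  A^+(t,x) &:= L^x_{\rho \vee t} - L^x_{\eta \vee t}, & B^+(t,x) &:= \Lambda^x_{\tau \wedge (T-t)^+}, \\
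  A^-(t,x) &:= L^x_{\rho \wedge t} - L^x_{\eta \wedge t}, & B^-(t,x) &:= \Lambda^x_\tau - \Lambda^x_{\tau \wedge (T-t)^+}.
\end{align*}
Thus $A^+(t,x)$ and $A^-(t,x)$ are the local times which the \emph{forward path} $(s,X_s)_{\eta < s < \rho}$ spends on the rays $(t,\infty) \times \{x\}$ and $[0,t) \times \{x\}$. Likewise, $B^\pm(t,x)$ are the local times which the \emph{backward path} $(T-s,Y_s)_{0 < s < \tau}$ spends on these rays. All four functions are non-negative and continuous in $(t,x)$.

Since $A^+(t,x) + A^-(t,x) = L^x_\rho - L^x_\eta$, formula \eqref{eq:Tanaka} gives
\begin{align}
  V_t(x) - U_{\beta_t}(x) &= \E^\lambda \left[ A^-(t,x) \right], \label{eq:A-} \\
  (U_{\beta_t} - V_t)(x) - (U_\beta - U_\alpha)(x) &= \E^\lambda \left[ A^+(t,x) \right]. \label{eq:A+}
\end{align}

The shortfall of $\tau$ in either stopping problem turns out to be the local time which each path spends on the ray issuing from the endpoint of the other.

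\begin{proposition} \label{prop:gap}
Let
\[
  G^\pm(\tau) := \E^\lambda_y \left[ B^\pm(\rho,X_\rho) + A^\pm(T-\tau,Y_\tau) \ind_{\tau < T} \right] \geq 0 .
\]
Then
\begin{align}
  U_{\beta_T}(y) &= \E_y\left[ V_{T-\tau}(Y_\tau) + (U_\beta - U_\alpha)(Y_\tau) \ind_{\tau < T} \right] + G^+(\tau), \label{eq:gap+} \\
  U_\beta(y) - U_{\beta_T}(y) &= \E_y\left[ U_\beta(Y_\tau) - V_{T-\tau}(Y_\tau) \right] + G^-(\tau). \label{eq:gap-}
\end{align}
\end{proposition}

\begin{proof}
Every potential which occurs is bounded in absolute value by $|x| + \E^\lambda|X_\rho|$, so all expectations below are finite. Let $\sigma := \rho \wedge T$. By Lemma \ref{lem:switch}, and then by Tanaka's formula for $Y$ with the path of $X$ held fixed,
\[
  \E^\lambda_y |X_{\rho \wedge (T-\tau)} - Y_\tau| = \E^\lambda_y |X_\sigma - Y_{\tau \wedge (T-\sigma)}| = \E^\lambda |X_\sigma - y| + \E^\lambda_y \big[ \Lambda^{X_\sigma}_{\tau \wedge (T-\sigma)} \big].
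\]
The last integrand equals $B^+(\rho,X_\rho)$: this is the definition if $\rho \leq T$, and both are zero if $\rho > T$. Hence
\begin{equation} \label{eq:B+}
  U_{\beta_T}(y) = \E_y \left[ U_{\beta_{T-\tau}}(Y_\tau) \right] + \E^\lambda_y \left[ B^+(\rho,X_\rho) \right].
\end{equation}
Tanaka's formula for $Y$ also gives $U_\beta(y) = \E_y[U_\beta(Y_\tau)] + \E^\lambda_y[\Lambda^{X_\rho}_\tau]$. Subtracting \eqref{eq:B+}, we obtain
\begin{equation} \label{eq:B-}
  U_\beta(y) - U_{\beta_T}(y) = \E_y \left[ U_\beta(Y_\tau) - U_{\beta_{T-\tau}}(Y_\tau) \right] + \E^\lambda_y \left[ B^-(\rho,X_\rho) \right].
\end{equation}
It remains to substitute for $U_{\beta_{T-\tau}}(Y_\tau)$. On $\{\tau = T\}$ use $U_{\beta_0} = V_0$. On $\{\tau < T\}$ use \eqref{eq:A+} in \eqref{eq:B+} and \eqref{eq:A-} in \eqref{eq:B-}, both at the point $(T-\tau,Y_\tau)$. This yields \eqref{eq:gap+} and \eqref{eq:gap-}.
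\end{proof}

\subsection{The Root and Rost Cases} \label{sec:barrier}
From now on, $\pm$ stands for $+$ in the Root case and for $-$ in the Rost case.

\begin{proof}[Proof of Theorem \ref{thm:Root}\,(i) and Theorem \ref{thm:Rost}\,(i)]
By Proposition \ref{prop:gap}, we only have to show that $G^\pm(\tau^*) = 0$. So let $\tau = \tau^*$.

For $(t,x) \in R$, the ray which defines $A^\pm(t,x)$ and $B^\pm(t,x)$ lies in $R$. The forward path avoids $R$ by \eqref{eq:avoid}, and the backward path avoids $R$ by the definition of $\tau^*$. By (L1), almost surely $A^\pm$ and $B^\pm$ vanish on all of $R$, and by continuity on $\cl R$. Now $(\rho,X_\rho) \in \cl R$ by \eqref{eq:hit}, and $(T-\tau^*,Y_{\tau^*}) \in \cl R$ on $\{\tau^* < T\}$. Hence both terms of $G^\pm(\tau^*)$ are zero.
\end{proof}

\section{Recovering the Barriers from the Potentials} \label{sec:recovery}

By \eqref{eq:A+} and \eqref{eq:A-}, the contact set is in both cases
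\[
  C = \left\{ (t,x) : \E^\lambda \left[ A^\pm(t,x) \right] = 0 \right\}.
\]
It is closed by Fatou's lemma. It is a barrier of the same type as $R$, because $A^+$ decreases and $A^-$ increases in $t$. As seen in Section \ref{sec:barrier}, $A^\pm$ vanishes on every barrier of this type which satisfies \eqref{eq:avoid}, so $C$ contains every such barrier. In particular $\cl R \subseteq C$, and $(\rho,X_\rho) \in C$ almost surely. Finally, $C$ has a countable dense subset and $A^\pm$ is continuous, so
\begin{equation} \label{eq:vanish}
  \text{almost surely,} \quad A^\pm(t,x) = 0 \text{ for all } (t,x) \in C .
\end{equation}
What is left to prove is that the forward path does not meet $C$.

\subsection{The Root Barrier}

\begin{proof}[Proof of Theorem \ref{thm:Root}\,(ii)]
Let $\gamma := \inf\{t \geq \eta : (t,X_t) \in C\}$. Then $\eta \leq \gamma \leq \rho$ and $(\gamma,X_\gamma) \in C$. By \eqref{eq:vanish},
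\[
  0 = A^+(\gamma,X_\gamma) = L^{X_\gamma}_\rho - L^{X_\gamma}_\gamma ,
\]
and (L3) forces $\rho = \gamma$. In particular $C$ satisfies \eqref{eq:avoid}.
\end{proof}

\subsection{The Rost Barrier}
Here we need (L3) with time reversed. The lemma below takes the place of the known arguments that a path cannot merely touch a Rost barrier, for which see \cite{Ch85, CoPe15, BeCoHu17}.

\begin{lemma} \label{lem:last}
Let $K \subseteq [0,\infty) \times \R$ be closed. Almost surely, the following holds for all rationals $0 < q < r$. If $(t,X_t) \in K$ for some $t \in (q,r]$, then the last such time $\gamma$ satisfies $L^{X_\gamma}_\gamma > L^{X_\gamma}_q$.
\end{lemma}

\begin{proof}
Fix $q$ and $r$. The process $Z_s := X_{r-s} - X_r$, $0 \leq s \leq r-q$, is a standard Brownian motion independent of $X_q$, and $X_q$ has a density. So the law of $(X_r,Z) = (X_q - Z_{r-q},Z)$ is absolutely continuous with respect to the product of Lebesgue measure and Wiener measure. Therefore a property which Brownian paths have almost surely from every starting point holds almost surely for the reversed path $(X_{r-s})_{0 \leq s \leq r-q}$.

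Now $r - \gamma$ is the first time $s$ at which $(r-s,X_{r-s}) \in K$, which is a hitting time for the reversed path. By (L3), the reversed path accumulates local time at level $X_\gamma$ during $(r-\gamma,r-q)$. By (L1), this local time is $L^{X_\gamma}_\gamma - L^{X_\gamma}_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rost}\,(ii)]
We work outside the null sets of \eqref{eq:vanish} and of Lemma \ref{lem:last} for $K = C$. Suppose that $(t,X_t) \in C$ for some $t \in (\eta,\rho)$, and choose rationals with $\eta < q < t < r < \rho$. The lemma provides $\gamma \in (q,r]$ with $(\gamma,X_\gamma) \in C$ and
\[
  A^-(\gamma,X_\gamma) \geq L^{X_\gamma}_\gamma - L^{X_\gamma}_q > 0,
\]
which contradicts \eqref{eq:vanish}. So $C$ satisfies \eqref{eq:avoid}. Since $(\rho,X_\rho) \in C$, the formula for $\rho$ on $\{\rho > \eta\}$ follows.
\end{proof}

This completes the proof of the delayed theorems. It remains to describe immediate stopping when the delay is itself a Rost stopping time. We use only that each $\rho_k$ stops at the closed barrier $C_k$ after $\rho_{k-1}$, so the argument also applies to solutions randomised at time zero. For the role of common mass at time zero, compare \cite[Corollary 2.6]{CoGr23}.

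\begin{proof}[Proof of Theorem \ref{thm:MM-Rost}\,(iii)]
On $\{\rho_k > \rho_{k-1}\}$ the formula for $\rho_k$ is part of Theorem \ref{thm:Rost}. On $\{\rho_k = \rho_{k-1} > 0\}$ there is a $j < k$ with $\rho_{j-1} < \rho_j = \rho_k$. The path visits the closed Rost barrier $K := C_j \cap C_k$ at time $\rho_j$, but not during $(\rho_{j-1},\rho_j)$. Take rationals $\rho_{j-1} < q < \rho_j < r$, and let $\gamma \in [\rho_j,r]$ be as in Lemma \ref{lem:last}. Then $X$ is at level $X_\gamma$ at some time in $(q,\gamma)$. As $K$ is a Rost barrier, this is a visit to $K$, so $\gamma > \rho_j$. Letting $r \downarrow \rho_j$ gives $\inf\{t > \rho_{k-1} : (t,X_t) \in C_k\} = \rho_k$.

Now let $m_k := \P[\rho_k = 0, X_0 \in \cdot\,]$, so that $m_0 = \lambda$, and let $S := \{x : (t,x) \in C_k \text{ for some } t > 0\}$. The measure
\[
  \mu_k - m_k = \P[\rho_k > 0, X_{\rho_k} \in \cdot\,]
\]
is carried by $S$. The measure
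\[
  m_{k-1} - m_k = \P[\rho_{k-1} = 0 < \rho_k, X_0 \in \cdot\,]
\]
gives no mass to $S$, because a path started in $S$ returns to its starting level, and hence visits $C_k$, at arbitrarily small positive times. The two measures are mutually singular, so $m_k = m_{k-1} \wedge \mu_k$. The claim follows by induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaCoGrHu}
J.~Backhoff-Veraguas, A.~M.~G. Cox, A.~Grass, and M.~Huesmann.
Switching identities by probabilistic means. arXiv:2002.12840.

\bibitem{BeCoHu17}
M.~Beiglb\"ock, A.~M.~G. Cox, and M.~Huesmann.
Optimal transport and Skorokhod embedding. \emph{Invent. Math.}, 208:327--400, 2017.

\bibitem{BeCoHu20}
M.~Beiglb\"ock, A.~M.~G. Cox, and M.~Huesmann.
The geometry of multi-marginal Skorokhod embedding. \emph{Probab. Theory Related Fields}, 176:1045--1096, 2020.

\bibitem{Ch85}
R.~M. Chacon.
\emph{Barrier stopping times and the filling scheme}. PhD thesis, University of Washington, 1985.

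\bibitem{CoGr23}
A.~M.~G. Cox and A.~M. Grass.
Delayed switching identities and multi-marginal solutions to the Skorokhod embedding problem. arXiv:2312.04218, 2023.

\bibitem{CoObTo19}
A.~M.~G. Cox, J.~Ob{\l}\'oj, and N.~Touzi.
The Root solution to the multi-marginal embedding problem: an optimal stopping and time-reversal approach. \emph{Probab. Theory Related Fields}, 173:211--259, 2019.

\bibitem{CoPe15}
A.~M.~G. Cox and G.~Peskir.
Embedding laws in diffusions by functions of time. \emph{Ann. Probab.}, 43:2481--2510, 2015.

\bibitem{CoWa13a}
A.~M.~G. Cox and J.~Wang.
Root's barrier: construction, optimality and applications to variance options. \emph{Ann. Appl. Probab.}, 23:859--894, 2013.

\bibitem{CoWa13b}
A.~M.~G. Cox and J.~Wang.
Optimal robust bounds for variance options. arXiv:1308.4363, 2013.

\bibitem{De18}
T.~De~Angelis.
From optimal stopping boundaries to Rost's reversed barriers and the Skorokhod embedding. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54:1098--1133, 2018.

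\bibitem{DeHu26}
S.~Deng and D.~Huang.
Distribution-constrained optimal multiple stopping: the Root-type solution. arXiv:2608.27374, 2026.

\bibitem{GaObRe15}
P.~Gassiat, H.~Oberhauser, and G.~dos Reis.
Root's barrier, viscosity solutions of obstacle problems and reflected FBSDEs. \emph{Stochastic Process. Appl.}, 125:4601--4631, 2015.

\bibitem{GaObZo21}
P.~Gassiat, H.~Oberhauser, and C.~Z. Zou.
A free boundary characterisation of the Root barrier for Markov processes. \emph{Probab. Theory Related Fields}, 180:33--69, 2021.

\bibitem{Ho11}
D.~Hobson.
The Skorokhod embedding problem and model-independent bounds for option prices. In \emph{Paris-Princeton Lectures on Mathematical Finance 2010}, Lecture Notes in Math. 2003. Springer, 2011.

\bibitem{Lo70}
R.~M. Loynes.
Stopping times on Brownian motion: some properties of Root's construction. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 16:211--218, 1970.

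\bibitem{Mc91}
T.~R. McConnell.
The two-sided Stefan problem with a spatially dependent latent heat. \emph{Trans. Amer. Math. Soc.}, 326:669--699, 1991.

\bibitem{Ob04}
J.~Ob{\l}\'oj.
The Skorokhod embedding problem and its offspring. \emph{Probab. Surv.}, 1:321--390, 2004.

\bibitem{ReYo99}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem{Ro69}
D.~H. Root.
The existence of certain stopping times on Brownian motion. \emph{Ann. Math. Statist.}, 40:715--718, 1969.

\bibitem{Ro71}
H.~Rost.
The stopping distributions of a Markov process. \emph{Invent. Math.}, 14:1--16, 1971.

\end{thebibliography}

\end{document}
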